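\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\vg}{\mathsf{v}}
\newcommand{\hd}{\to_{\mathsf{h}}}        % head reduction
\newcommand{\hb}{\to_{\mathsf{h}\beta}}   % head beta_v-reduction
\newcommand{\hs}{\to_{\mathsf{h}\sigma}}  % head sigma-reduction
\newcommand{\itn}{\to_{\mathsf{i}}}       % internal reduction
\newcommand{\nh}{\to_{\neg\mathsf{h}}}    % set difference (appendix only)
\newcommand{\st}{\mathrel{\rhd}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\sub}[2]{\{#1/#2\}}

\title[Standardization and conservativity of the shuffling calculus]
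{A short proof of standardization and conservativity for the shuffling calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{call-by-value, shuffling calculus, sequentialization, standardization, observational equivalence, solvability}

\begin{document}

\begin{abstract}
The shuffling calculus adds two commutation rules to Plotkin's call-by-value $\lambda$-calculus. Guerrieri, Paolini and Ronchi Della Rocca proved that it has a standardization theorem and that it is conservative over Plotkin's calculus. We give a short, self-contained proof of both results. It uses one inductive relation, in the style of Kashima, and its key lemma takes one line per reduction rule. It needs neither parallel reduction, nor confluence, nor a factorization theorem for Plotkin's calculus.
\end{abstract}

\maketitle

\section{Introduction}

In Plotkin's calculus $\lambda_v$ \cite{Plo75}, a $\beta$-redex may be contracted only if its argument is a variable or an abstraction. Open terms can therefore contain redexes that never fire, and such a redex may keep a function apart from its argument. For instance, with $\Delta=\lambda x.xx$, the unsolvable term $(\lambda y.\Delta)(zz)\Delta$ is normal. The \emph{shuffling calculus} $\lambda_v^\sigma$ of Carraro and Guerrieri \cite{CG14} addresses this with two commutation rules, $\sigma_1$ and $\sigma_3$. The first rewrites our example to $(\lambda y.\Delta\Delta)(zz)$, where the divergence is visible.

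The new rules equate terms that $\lambda_v$ keeps distinct, so one must check that they do not alter the properties they are meant to analyse. This is the main result of Guerrieri, Paolini and Ronchi Della Rocca \cite[Corollary~5.5 and Theorem~5.8]{GPR17}, called \emph{conservativity}: terms equal in $\lambda_v^\sigma$ are observationally equivalent in $\lambda_v$, and the two calculi have the same potentially valuable terms and the same solvable terms. They derive it, together with a \emph{standardization} theorem \cite[Theorem~4.6]{GPR17}, from a \emph{sequentialization} theorem \cite[Theorem~3.4]{GPR17} that puts head steps before all others.

We prove all three results (Theorems~\ref{thm:seq}, \ref{thm:std} and~\ref{thm:cons}) from the definitions, assuming no theorem about either calculus.

\medskip
The proof uses the least relation $\st$ that is compatible with the term constructors and closed under prefixing a head step. The key lemma says that $\st$ contains every reduction. The reason is that each rule of $\lambda_v^\sigma$ inspects only subterms in evaluation position. Hence, if $M\st N$ and $N$ is a redex, head steps turn $M$ into a redex of the same kind, and contracting it is one more head step. This argument never compares two redexes, so it is indifferent to the overlaps between the rules. A further induction on $\st$ shows that evaluation commutes with reduction, which gives conservativity without confluence.

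\subsection*{Related work}
The proof of sequentialization in \cite{GPR17} adapts Takahashi's method \cite{Tak95,Cra09}, with three parallel reductions and eleven lemmas. The proof of conservativity there also relies on the confluence of $\lambda_v^\sigma$, established in \cite{CG14}.

The simplest earlier proof that we know of the factorization into head and internal steps is by Accattoli, Faggian and Guerrieri \cite[Section~7]{AFG21}. It takes factorization of $\lambda_v$ as given, proves factorization of the $\sigma$-rules, and combines the two by an abstract modularity theorem. The hypotheses of that theorem are swaps between steps, which are checked at the root and lifted to contexts. In our proof the $\sigma$-rules contribute to factorization only two displayed lines in Lemma~\ref{lem:key} and the inversion property they use. What remains after deleting these is a proof of the theorem on $\lambda_v$ that \cite{AFG21} takes as given. Thus the two lines replace the whole modular argument.

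The relation $\st$, and the plan of proving it closed first under substitution and then under reduction, are those of Kashima's proof for the call-by-name calculus \cite{Kas00}; see also Xi \cite{Xi99} and Loader \cite{Loa98}. Inductive presentations of standard reduction have also been used for generalized applications \cite{JM00,Esp20} and for call-by-value \cite{EPU19}. Our contribution is to show that this method, applied to the non-deterministic head reduction of $\lambda_v^\sigma$, handles all three rules together and also replaces confluence. Some short steps are taken from earlier work and are reproved here. Lemma~\ref{lem:head} is a two-sided form of \cite[Lemma~3.11]{GPR17}; see also \cite{Gue15}. Lemma~\ref{lem:sim} is modelled on the classical commutation of evaluation with parallel reduction. The passages from sequentialization to standardization (an idea of Mitschke \cite{Mit79}) and to solvability follow \cite{GPR17}.

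\subsection*{Outline}
Section~\ref{sec:calc} fixes the calculus. Sections~\ref{sec:seq}, \ref{sec:std} and~\ref{sec:cons} prove sequentialization, standardization and conservativity, and Section~\ref{sec:concl} concludes. Appendix~\ref{app}, on which nothing else depends, settles a discrepancy between two definitions of internal reduction.

\section{The shuffling calculus}\label{sec:calc}

\begin{defi}[Terms, values, contexts]
These are given by the grammars
\[
\begin{array}{lrcl}
\text{values} & U,V &::=& x \mid \lambda x.M\\
\text{terms} & M,N,L,P,Q,\dots &::=& V \mid MN\\
\text{contexts} & C &::=& \plug{\cdot}\mid \lambda x.C\mid CM\mid MC\\
\text{evaluation contexts} & E &::=& \plug{\cdot}\mid EM\mid VE.
\end{array}
\]
\end{defi}

Terms may be open. We work modulo $\alpha$-conversion and always choose bound variables fresh. We write $C\plug{M}$ for $C$ with $M$ in its hole, $M\sub{V}{x}$ for capture-avoiding substitution, and $I$ for $\lambda x.x$. The term $M\sub{V}{x}$ is a value exactly when $M$ is.

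\begin{defi}[Reduction]
The rules are
\begin{align*}
(\lambda x.P)V &\mapsto_{\beta_v} P\sub{V}{x},\\
(\lambda x.P)QL &\mapsto_{\sigma_1} (\lambda x.PL)Q &&(x\text{ not free in }L),\\
V((\lambda x.P)Q) &\mapsto_{\sigma_3} (\lambda x.VP)Q &&(x\text{ not free in }V).
\end{align*}
The reduction $\to_{\beta_v}$ of $\lambda_v$ is the closure of the first rule under contexts. The reduction $\to_\vg$ of $\lambda_v^\sigma$, written $\to$ for short, is the closure of all three. The equivalence generated by $\to$ is $=_\vg$.
\end{defi}

As noted in \cite[Remark~2.5]{GPR17}, both $\sigma$-rules have the form
\[
F\plug{(\lambda x.P)Q}\mapsto(\lambda x.F\plug{P})Q,
\]
where $F$ is an evaluation context $\plug{\cdot}L$ or $V\plug{\cdot}$ in which $x$ is not free. Every redex is an application. So a variable has no reduct, the reducts of $\lambda x.P$ are the terms $\lambda x.P'$ with $P\to P'$, and values reduce only to values.

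We write ${}^*$ for reflexive-transitive closure, ${}^=$ for reflexive closure, and $\cdot$ for composition of relations.

\section{Sequentialization}\label{sec:seq}

\begin{defi}[Head and internal reduction]\label{def:head}
\emph{Head $\beta_v$-reduction} $\hb$, also called \emph{evaluation}, is the closure of $\mapsto_{\beta_v}$ under evaluation contexts. \emph{Head $\sigma$-reduction} $\hs$ is the closure of the two $\sigma$-rules under evaluation contexts. Their union is \emph{head reduction} $\hd$. \emph{Internal reduction} $\itn$ is the closure of the three rules under all the other contexts.
\end{defi}

An evaluation context has the form $\plug{\cdot}M_1\dots M_m$ or $VEM_1\dots M_m$, so these head reductions are the ones defined by inference rules in \cite{GPR17}. Internal reduction is defined there as the set difference ${\to}\setminus{\hd}$, which is slightly smaller than $\itn$. Appendix~\ref{app} shows that our results hold with that definition too.

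\begin{rem}[Shape of steps]\label{rem:shape}
The following facts are read off the grammar of contexts.
\begin{enumerate}
\item Values have no head step, and a head $\sigma$-step never ends in a value. Head steps are preserved by evaluation contexts and by substitution of values.
\item A head $\beta_v$-step from $PQ$ takes place in $P$ if $P$ is not a value, in $Q$ if $P$ is a value and $Q$ is not, and at the root if both are values. Hence $\hb$ is deterministic. Also, if $Q$ is not a value, the $\hb$-reducts of $E\plug{Q}$ are exactly the terms $E\plug{Q'}$ with $Q\hb Q'$.
\item Internal steps preserve the outermost constructor. Hence $M\itn^*N$ if and only if one of the following holds:
\begin{enumerate}
\item $M=N=x$;
\item $M=\lambda x.P$ and $N=\lambda x.P'$, with $P\to^*P'$;
\item $M=PQ$ and $N=P'Q'$, with $P$ a value, $P\itn^*P'$ and $Q\itn^*Q'$;
\item $M=PQ$ and $N=P'Q'$, with $P$ not a value, $P\itn^*P'$ and $Q\to^*Q'$.
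\end{enumerate}
\end{enumerate}
\end{rem}

\begin{thm}[Sequentialization]\label{thm:seq}
If $M\to^*N$, then $M\hb^*L\hs^*L'\itn^*N$ for some terms $L$ and $L'$.
\end{thm}

\subsection{Proof of the Sequentialization Theorem}

We first put the two kinds of head step in order.

\begin{lem}[Head $\sigma$-steps and evaluation]\label{lem:head}\leavevmode
\begin{enumerate}
\item Let $M\hs N$. Then $M$ has a $\hb$-reduct $M'$ if and only if $N$ has a $\hb$-reduct $N'$, and in that case $M'\hs^=N'$.
\item ${\hd^*}={\hb^*}\cdot{\hs^*}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $M=E\plug{F\plug{(\lambda x.P)Q}}$ and $N=E\plug{(\lambda x.F\plug{P})Q}$. If $Q$ is a value, both terms have the $\hb$-reduct $E\plug{F\plug{P\sub{Q}{x}}}$. Otherwise, by Remark~\ref{rem:shape}(2), each of them has a head $\beta_v$-step exactly when $Q\hb Q'$ for some $Q'$. The two reducts are then obtained by replacing $Q$ with $Q'$, so they are again related by $\hs$.

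(2) Iterating (1) gives ${\hs}\cdot{\hb^*}\subseteq{\hb^*}\cdot{\hs^=}$. So the reflexive relation ${\hb^*}\cdot{\hs^*}$ is closed under prefixing a head step.
\end{proof}

\begin{defi}[Standard reducibility]\label{def:st}
The relation $\st$ is generated by the rules
\[
\frac{}{x\st x}\;\mathit{var}\qquad
\frac{P\st P'}{\lambda x.P\st\lambda x.P'}\;\mathit{abs}\qquad
\frac{P\st P'\quad Q\st Q'}{PQ\st P'Q'}\;\mathit{app}\qquad
\frac{M\hd L\quad L\st N}{M\st N}\;\mathit{head}.
\]
\end{defi}

The first three rules make $\st$ reflexive, and each rule remains valid with $\to^*$ in place of $\st$, so ${\st}\subseteq{\to^*}$.

\begin{lem}[Substitution and inversion]\label{lem:inv}\leavevmode
\begin{enumerate}
\item If $M\st M'$ and $V\st V'$, then $M\sub{V}{x}\st M'\sub{V'}{x}$.
\item If $M\st V'$, then $M\hd^*V\st V'$ for some value $V$. If $V'=\lambda x.P'$, then $V=\lambda x.P$ with $P\st P'$.
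\item If $M\st(\lambda x.P')Q'$, then $M\hd^*(\lambda x.P)Q$ with $P\st P'$ and $Q\st Q'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Substitute throughout the derivation of $M\st M'$. The leaves $x\st x$ become $V\st V'$, and the other rule instances remain valid, by Remark~\ref{rem:shape}(1) in the case of \emph{head}.

(2) Remove the final instances of \emph{head} from the derivation. What is left ends with \emph{var} or \emph{abs}.

(3) In the same way, $M\hd^*AQ$ with $A\st\lambda x.P'$ and $Q\st Q'$. Apply (2) to $A$, and perform the resulting head steps in the context $\plug{\cdot}Q$.
\end{proof}

\begin{lem}[Key Lemma]\label{lem:key}
$M\st N$ if and only if $M\to^*N$.
\end{lem}

\begin{proof}
Since $\st$ is reflexive and contained in $\to^*$, it suffices to show that $M\st N\to N'$ implies $M\st N'$. We use induction on the derivation of $M\st N$. The last rule is not \emph{var}. If it is \emph{head} or \emph{abs}, or if it is \emph{app} and the step is inside a component of $N$, apply the induction hypothesis to the relevant premise and then the same rule.

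There remains the case where $M=AB$ and $N=A'B'$, with $A\st A'$ and $B\st B'$, and the step is at the root. According to the rule used, $N$ is $(\lambda x.P')V'$, or $(\lambda x.P')Q'B'$, or $V'((\lambda x.P')Q')$. Lemma~\ref{lem:inv}(2,3), applied to the premises, provides terms with $P\st P'$, $Q\st Q'$ and $V\st V'$ such that, respectively,
\begin{align*}
\beta_v:\quad & AB\hd^*(\lambda x.P)B\hd^*(\lambda x.P)V\hd P\sub{V}{x}\st P'\sub{V'}{x}=N',\\
\sigma_1:\quad & AB\hd^*(\lambda x.P)QB\hd(\lambda x.PB)Q\st(\lambda x.P'B')Q'=N',\\
\sigma_3:\quad & AB\hd^*VB\hd^*V((\lambda x.P)Q)\hd(\lambda x.VP)Q\st(\lambda x.V'P')Q'=N'.
\end{align*}
Here $\st$ holds by Lemma~\ref{lem:inv}(1) in the first line, and by \emph{app} and \emph{abs} in the other two. In each case, repeated use of \emph{head} gives $M\st N'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
By Lemmas~\ref{lem:head}(2) and~\ref{lem:key}, it suffices to prove ${\st}\subseteq{\hd^*}\cdot{\itn^*}$. We use induction on derivations, together with Remark~\ref{rem:shape}(3). After \emph{var} or \emph{abs} we already have $M\itn^*N$, and \emph{head} only prefixes a head step. For \emph{app}, the induction hypothesis gives $P\hd^*P_0\itn^*P'$ and $Q\hd^*Q_0\itn^*Q'$. Then
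\begin{align*}
&PQ\hd^*P_0Q\hd^*P_0Q_0\itn^*P'Q' &&\text{if $P_0$ is a value,}\\
&PQ\hd^*P_0Q\itn^*P'Q' &&\text{otherwise.}\qedhere
\end{align*}
\end{proof}

\section{Standardization}\label{sec:std}

Standard sequences impose the order of Theorem~\ref{thm:seq} recursively on subterms. The notion is that of \cite[Definitions~4.1 and~4.2]{GPR17}.

\begin{defi}[Standard sequences]\label{def:std}
A \emph{standard head sequence} consists of zero or more head $\beta_v$-steps followed by zero or more head $\sigma$-steps. \emph{Standard} sequences and \emph{standard inner} sequences (\emph{inner}, for short) are generated by the following clauses.
\begin{enumerate}
\item[(S1)] If $(M_0,\dots,M_m)$ is a standard head sequence and $(M_m,\dots,M_n)$ is inner, then $(M_0,\dots,M_n)$ is standard.
\item[(S2)] Every one-term sequence is inner.
\item[(S3)] If $(P_0,\dots,P_m)$ is standard, then $(\lambda x.P_0,\dots,\lambda x.P_m)$ is inner.
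\item[(S4)] If $(V_0,\dots,V_m)$ is a standard sequence of values and $(Q_0,\dots,Q_n)$ is inner, then $(V_0Q_0,\dots,V_mQ_0,\dots,V_mQ_n)$ is inner.
\item[(S5)] If $(P_0,\dots,P_m)$ is inner, $P_0$ is not a value and $(Q_0,\dots,Q_n)$ is standard, then $(P_0Q_0,\dots,P_mQ_0,\dots,P_mQ_n)$ is inner.
\end{enumerate}
\end{defi}

All of these are reduction sequences. In particular, one that starts with a value consists of values.

\begin{thm}[Standardization]\label{thm:std}\leavevmode
\begin{enumerate}
\item If $M\hd^*N$, there is a standard head sequence from $M$ to $N$.
\item If $M\itn^*N$, there is a standard inner sequence from $M$ to $N$.
\item If $M\to^*N$, there is a standard sequence from $M$ to $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Lemma~\ref{lem:head}(2). We prove (2) and (3), for all $M$, by induction on $N$. For a given $N$, part (3) follows from part (2) by Theorem~\ref{thm:seq} and (S1). For (2), go through the four cases of Remark~\ref{rem:shape}(3). Case (a) is (S2). In case (b), use (3) for $P'$ and then (S3). In case (c), use (3) for $P'$, (2) for $Q'$, and then (S4). In case (d), use (2) for $P'$, (3) for $Q'$, and then (S5).
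\end{proof}

\section{Conservativity}\label{sec:cons}

We need to transfer evaluation backwards and forwards along a reduction. The backward direction comes from sequentialization.

\begin{cor}[Reduction to a value]\label{cor:value}
If $M\to^*V$, then $M\hb^*U\itn^*V$ for some value $U$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:seq} gives $M\hb^*L\hs^*L'\itn^*V$. By Remark~\ref{rem:shape}(3), $L'$ is a value. No head $\sigma$-step ends in a value, so $L=L'$.
\end{proof}

The forward direction is where \cite{GPR17} uses confluence. We use $\st$ instead.

\begin{lem}[Evaluation commutes with reduction]\label{lem:sim}
If $M\st N$ and $M\hb M'$, then $N\hb^=N'$ and $M'\st N'$ for some $N'$.
\end{lem}

\begin{proof}
We use induction on the derivation of $M\st N$. As $M$ is not a value, the last rule is \emph{head} or \emph{app}.

Suppose it is \emph{head}, with $M\hd L\st N$. If $M\hb L$, then $L=M'$ by determinism, and we take $N'=N$. If $M\hs L$, Lemma~\ref{lem:head}(1) gives $L\hb L'$ with $M'\hs^=L'$. By the induction hypothesis, $N\hb^=N'$ with $L'\st N'$, and hence $M'\st N'$.

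Suppose it is \emph{app}, with $M=PQ$, $N=P'Q'$, $P\st P'$ and $Q\st Q'$. If the step is in $P$ or in $Q$, apply the induction hypothesis to that premise and then \emph{app}. In the second case $P$ is a value, hence so is its reduct $P'$, and $P'\plug{\cdot}$ is an evaluation context as required. If the step is at the root, then $P=\lambda x.R$ and $Q$ is a value. So $P'=\lambda x.R'$ with $R\st R'$, and $Q'$ is a value. Take $N'=R'\sub{Q'}{x}$ and use Lemma~\ref{lem:inv}(1).
\end{proof}

\begin{defi}[Halting, observational equivalence]
A term $M$ \emph{halts} if $M\hb^*V$ for some value $V$. We write $M\cong N$ if $C\plug{M}$ and $C\plug{N}$ either both halt or both fail to halt, for each context $C$.
\end{defi}

\begin{thm}[Adequacy]\label{thm:adeq}
If $M\to^*N$, then $M$ halts if and only if $N$ halts.
\end{thm}

\begin{proof}
If $N$ halts, then $M$ reduces to a value, so it halts by Corollary~\ref{cor:value}. Conversely, let $M\hb^*V$. Since $M\st N$ by Lemma~\ref{lem:key}, iterating Lemma~\ref{lem:sim} gives $N\hb^*N'$ with $V\st N'$. Being a reduct of a value, $N'$ is a value.
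\end{proof}

\begin{defi}[Potential valuability, solvability]
Let $\mathsf r\in\{\beta_v,\vg\}$, and let $x_1,\dots,x_k$ be the free variables of $M$. We call $M$ \emph{$\mathsf r$-potentially valuable} if $M\{V_1/x_1,\dots,V_k/x_k\}\to_{\mathsf r}^*V$ for some values $V_1,\dots,V_k,V$. We call it \emph{$\mathsf r$-solvable} if $(\lambda x_1\dots x_k.M)N_1\dots N_n\to_{\mathsf r}^*I$ for some $n\geq0$ and some terms $N_1,\dots,N_n$.
\end{defi}

\begin{thm}[Conservativity]\label{thm:cons}
For all terms $M$ and $N$:
\begin{enumerate}
\item if $M=_\vg N$, then $M\cong N$;
\item $M$ is $\vg$-potentially valuable if and only if it is $\beta_v$-potentially valuable;
\item $M$ is $\vg$-solvable if and only if it is $\beta_v$-solvable.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For every $C$, the terms $C\plug{M}$ and $C\plug{N}$ are connected by finitely many forward and backward steps. Each of them preserves halting in both directions, by Theorem~\ref{thm:adeq}.

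In (2) and (3), the implications from right to left hold because ${\to_{\beta_v}}\subseteq{\to}$. The converse in (2) is Corollary~\ref{cor:value}. For the converse in (3), we show that $L\to^*I$ implies $L\to_{\beta_v}^*I$. By Corollary~\ref{cor:value} and Remark~\ref{rem:shape}(3), $L\hb^*\lambda x.P$ with $P\to^*x$. The same two results, applied to $P\to^*x$, give $P\hb^*x$. Hence $L\to_{\beta_v}^*\lambda x.P\to_{\beta_v}^*I$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The $\sigma$-rules enter the proof through two properties. First, they are stable under substitution of values, and head steps suffice to expose their left-hand sides; this gives the factorization into head and internal steps. Second, a head $\sigma$-step neither creates nor destroys an evaluation step, and it persists or disappears when that step is performed (Lemma~\ref{lem:head}); this gives the priority of $\beta_v$ and conservativity. The critical pairs between $\sigma_1$ and $\sigma_3$ are never examined.

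\appendix
\section{Internal reduction as a set difference}\label{app}

Write $\nh$ for ${\to}\setminus{\hd}$, the internal reduction of \cite[Definition~3.3]{GPR17}. It is contained in $\itn$, and strictly so: both redexes of $(\lambda x.Ix)y$ yield $Iy$. The proofs in \cite{GPR17} use the positional notion, as this term shows that Lemma~3.9(5) there fails for $\nh$.

The choice does not affect Theorems~\ref{thm:adeq} and~\ref{thm:cons}, which do not mention internal steps, nor Corollary~\ref{cor:value}, since values have no head step. Theorem~\ref{thm:std}(2) implies its version for $\nh$. We show here that Theorem~\ref{thm:seq} also holds for $\nh$. One syntactic coincidence has to be excluded first.

\begin{lem}\label{lem:coin}
If $V\to V'$, then $R\sub{V}{x}\neq(\lambda x.R)V'$ for every term $R$.
\end{lem}

\begin{proof}
Suppose equality holds. Then $R=R_1T$ with $R_1\sub{V}{x}=\lambda x.R_1T$ and $T\sub{V}{x}=V'$, so $T$ is a value. The leftmost leaf of $\lambda x.R_1T$ lies deeper than that of $R_1$. The substitution must therefore act on the leftmost leaf of $R_1$, which is thus a free occurrence of $x$. So the leftmost leaf of $\lambda x.R_1T$ is bound by the outermost $\lambda$. In $R_1\sub{V}{x}$ that leaf belongs to a copy of $V$, and cannot be bound by a $\lambda$ of $R_1$. Hence $R_1=x$, and $V=\lambda x.xT\to T\sub{V}{x}$.

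We show, by induction on the size of the value $T$, that $\lambda x.xT\to T\theta$ is impossible for any substitution $\theta$ of values. As $xT$ is not a redex, such a step requires $T\to T'$ and $T\theta=\lambda x.xT'$. Then $T$ and $T'$ are abstractions. The equation forces $T=\lambda y.yT_1$, with $y$ fresh and $T'=T_1\theta\sub{x}{y}$. So $T_1$ is a smaller value and $\lambda y.yT_1\to T_1\theta\sub{x}{y}$, contrary to the induction hypothesis.
\end{proof}

\begin{prop}
If $M\to^*N$, then $M\hb^*L\hs^*L'\nh^*N$ for some terms $L$ and $L'$.
\end{prop}

\begin{proof}
Let $d(M,N)$ be the least number of instances of \emph{head} in a derivation of $M\st N$, or $\infty$ if there is no derivation. If $d(M,N)=0$, then $M=N$. We claim that if $0<n=d(M,N)<\infty$, one of the following holds:
\begin{enumerate}
\item[(a)] $M\hd M'$ for some $M'$ with $d(M',N)<n$;
\item[(b)] $N_0\nh N$ for some $N_0$ with $d(M,N_0)<n$.
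\end{enumerate}
Induction on $n$ then gives ${\st}\subseteq{\hd^*}\cdot{\nh^*}$, and Lemmas~\ref{lem:key} and~\ref{lem:head}(2) finish the proof.

A weak form of (b), with $\to$ in place of $\nh$, always holds. Indeed, take an optimal derivation and a topmost instance of \emph{head} in it. Its premises are $L\hd L'$ and $L'\st L'$, and we replace it with the \emph{head}-free derivation of $L\st L$. Note that $d(M,N_0)<n$ implies $N_0\neq N$.

We prove the claim by induction on $N$. If an optimal derivation ends with \emph{head}, we have (a). If it ends with \emph{abs}, the weak form gives (b), because $N_0$ is a value, being a reduct of $M$. Otherwise $M=PQ$, $N=P'Q'$ and $n=d(P,P')+d(Q,Q')$. If (a) holds for $(P,P')$, or if $P$ is a value and (a) holds for $(Q,Q')$, then (a) holds for $(M,N)$. Assume that neither is the case. Then an optimal derivation of $P\st P'$ does not end with \emph{head}, so $P$ is a value exactly when $P'$ is.

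\emph{Case $d(Q,Q')>0$.} Choose $Q_0\to Q'$ with $d(Q,Q_0)<d(Q,Q')$. If $P$ is a value, the induction hypothesis lets us take $Q_0\nh Q'$. We obtain (b) with $N_0=P'Q_0$, unless $P'Q_0\hd P'Q'$. Such a head step is not in $P'$, since $Q_0\neq Q'$, and not in $Q_0$, by the choice of $Q_0$. Nor is it at the root: both $\sigma$-rules change the left component, and $\beta_v$ is excluded by Lemma~\ref{lem:coin}.

\emph{Case $d(Q,Q')=0$.} Then $Q=Q'$, and the induction hypothesis gives $P_0\nh P'$ with $d(P,P_0)<n$. We obtain (b) with $N_0=P_0Q$, unless $P_0Q\hd P'Q$. Such a head step must again be at the root. It is not a $\sigma_1$-step, because $P_0$ and $P'$ have the same outermost constructor. It is not a $\sigma_3$-step, which shortens the right component. So $P_0=\lambda x.R_0$, the term $Q$ is a value, and $N=R_0\sub{Q}{x}$. Then $P'$ and $P$ are values, and $P=\lambda x.R$ with $d(R,R_0)<n$. Substituting $Q$ for $x$ on both sides of a derivation adds no instance of \emph{head}. Hence $M\hd R\sub{Q}{x}$ with $d(R\sub{Q}{x},N)<n$, which is (a).
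\end{proof}

\end{document}
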